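# Correlated Cooperative Jamming and the High-Power Secrecy Sum Capacity of the Two-Way Wiretap Channel

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study strongly secure communication over the two-way wiretap channel. We derive an achievable region for general memoryless channels, in which the users turn the noise of one block into a correlation between their inputs in the next block, so that their signals partly cancel at the eavesdropper. For Gaussian channels with invertible links and a single-antenna eavesdropper, we prove a matching converse at high power. This determines the secrecy sum capacity up to a vanishing term, for all channel gains, as soon as one user has at least two antennas. For the scalar channel, the bounds meet as the smaller eavesdropper gain tends to zero. For all scalar gains, the high-power capacity strictly exceeds what i.i.d. independent inputs can achieve, even with free public discussion. The exact scalar constant for general gains remains open.

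## I. INTRODUCTION

When two users transmit at the same time, each can subtract its own signal, whereas an eavesdropper has to cope with the superposition. Tekin and Yener [2] turned this asymmetry into secrecy through *cooperative jamming*, and El Gamal *et al.* [3] added key exchange. Pierrot and Bloch [1] proved that the resulting region

$$
\begin{aligned}
R_1&\le I(C_1;Y_2|X_2),\qquad R_2\le I(C_2;Y_1|X_1),\\
R_1+R_2&\le I(C_1;Y_2|X_2)+I(C_2;Y_1|X_1)-I(C_1,C_2;Z),
\end{aligned}\tag{1}
$$

with $(C_1,X_1)$ independent of $(C_2,X_2)$, is achievable under strong secrecy. They enlarged it for the Gaussian channel by distilling keys from the jamming noise, and proposed multiple antennas and non-additive channels as open directions.

Chen and Hayashi later obtained exponents for (1) and a positivity result for conditionally independent outputs [4], and studied other secrecy criteria [5]. He and Yener [6] bounded the scalar Gaussian capacity at high power to within a constant that depends on the gains. For multiple antennas, Li *et al.* [7] studied the secure degrees of freedom. These results leave the constant term of the capacity undetermined.

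In this paper we determine that constant by combining three ingredients.

- *Correlated cooperative jamming.* A small negative correlation between the inputs lowers the eavesdropper's received power to first order, and costs the users only a second-order loss. The users create this correlation from their channel noise.
- *Two-sided key generation.* Each user conveys one linear combination of its own jamming noise and its observation of the other's. The resulting entropy is hashed into a key.
- *A matched auxiliary receiver.* The optimality conditions for the two combinations define a fictitious eavesdropper for which the converse is tight.

Correlating inputs through feedback goes back to Ozarow [8] and Han [9], and stationary block-Markov schemes for two-way channels appear in [10]. Our converse starts from the dependence balance argument of Hekstra and Willems [11], with an auxiliary receiver as in Gohari and Anantharam [12] and Gohari and Kramer [13]. Our contributions are the region, the choice of receiver, and the proof that the two bounds meet.

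Section II states the problem. Section III derives the general region. Section IV treats the Gaussian channel, and Section V lists what remains open. Three lemmas are proved in the appendices.

## II. PROBLEM STATEMENT

*Notation:* Logarithms are natural. We write $H$ for entropy and $I$ for mutual information. Differential entropy is denoted by $\mathsf h$ and is shifted by $-\frac12\log 2\pi e$ per dimension, so that $\mathcal N(0,K)$ has entropy $\frac12\log\det K$. A symbol without a user index denotes the pair, as in $C=(C_1,C_2)$.

*Definition 1:* A memoryless two-way wiretap channel is a kernel $p_{Y_1Y_2Z|X_1X_2}$. Alice (user 1) and Bob (user 2) hold independent uniform messages $M_1,M_2$ and private randomness. User $i$ computes each input $X_i$ from these and its past outputs $Y_i$. Eve observes $Z^n$.

*Definition 2:* A rate pair is achievable if there are codes of these rates whose error probability and leakage $I(M_1,M_2;Z^n)$ both tend to zero. The closure of the set of achievable pairs is $\bar{\mathcal R}^{2\mathrm W}$. The *secrecy sum capacity* $C_\Sigma$ is the supremum of $R_1+R_2$ over this set.

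*Definition 3:* In the Gaussian channel, user $i$ has $d_i\ge1$ transmit antennas, and $d=d_1+d_2$. After removal of self-interference,

$$
Y_2=\mathbf H_1X_1+N_2,\qquad Y_1=\mathbf H_2X_2+N_1,\qquad Z=g_1^{\mathsf T}X_1+g_2^{\mathsf T}X_2+N_e .
$$

Here $\mathbf H_i$ is an invertible real $d_i\times d_i$ matrix, $g_i\ne0$, and the noises are independent and standard normal. The time average of $\mathbb E|X_i|^2$ is at most $\rho_i$.

Tall matrices of full column rank reduce to this model. After a rotation of the inputs, $g_i^{\mathsf T}X_i=\gamma_iX_{i,1}$, where $\gamma_i=|g_i|$ and $X_{i,1}$ is the first coordinate of $X_i$. Put

$$a_i=\mathbf H_i^{-\mathsf T}g_i,\qquad h_i=|a_i|^2 .$$

The scalar channel of [1] is the case $d_i=1$, $\mathbf H_i=1$, $\gamma_i=\sqrt{h_i}$. *High power* means $\rho_i=\rho\bar\rho_i$ with $\rho\to\infty$, while the channel and $\bar\rho_i>0$ stay fixed.

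## III. CORRELATED COOPERATIVE JAMMING

A *configuration* is a joint law built as follows, using independent private randomness at each step.

1. Draw a finite-valued pair $W=(W_1,W_2)$.
2. User $i$ draws $(C_i,X_i)$ from $W_i$. The variable $C_i$ is finite-valued and contains $W_i$ as a component.
3. The channel is used once. Let $A=(C_1,X_1,Y_1)$ and $B=(C_2,X_2,Y_2)$.
4. Alice draws finite-valued $(U_1,W_1')$ from $(A,C_2)$. Bob draws finite-valued $(U_2,W_2')$ from $(B,C_1)$.

We require that $W'$ have the same law as $W$. Under power constraints we also require $\mathbb E|X_i|^2<\rho_i$. Define

$$
r_1=H(C_1|B)+H(U_1|B,C_1,W'),\qquad r_2=H(C_2|A)+H(U_2|A,C_2,W').
$$

*Proposition 1:* Suppose $\bar{\mathcal R}^{2\mathrm W}\neq\{(0,0)\}$. For every configuration, all nonnegative pairs satisfying

$$
\begin{aligned}
R_i&<H(C_i|W_i)-r_i,\qquad i=1,2,\\
R_1+R_2&<H(C,U|Z,W')-I(W';W,Z)-r_1-r_2
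\end{aligned}\tag{2}
$$

are achievable.

*Remark* With $W,W',U$ constant, the three bounds in (2) are those of (1). The variables $U_i$ provide key generation without any additive structure, and $W$ carries correlation from one block to the next.

*Proof of Proposition 1:* We use $L$ blocks of length $m$. Boldface denotes a sequence of length $m$, and a superscript $(b)$ denotes block $b$. A quantity is *negligible* if it decays exponentially in $m$ for fixed $L$.

We use two standard facts on random binning [14], [15]. Let $(\mathbf S,\mathbf T)$ be i.i.d. with $S$ finite-valued, and map $\mathbf S$ at random to bit strings of rate $R$.

- If $R>H(S|T)$, then $\mathbf S$ is recoverable from its string and $\mathbf T$, with negligible average error.
- If $R<H(S|T)$, the string is uniform and independent of $\mathbf T$, up to negligible average total variation.

By Markov's inequality, finitely many maps with such properties can be fixed simultaneously.

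*Reference process:* Chain $L$ copies of the configuration by setting $W^{(b+1)}=W'^{(b)}$, and take $m$ i.i.d. copies of this chain. Block $b$ depends on the past only through $W^{(b)}$. Hence

$$
\begin{aligned}
H(C^{(b)},U^{(b)}|Z^{(\le b)},W'^{(b)})
&\ge H(C,U|Z,W')-I(W^{(b)};Z^{(<b)})\\
&\ge H(C,U|Z,W')-I(W';W,Z).
\end{aligned}\tag{3}
$$

*Code creation:* For small $\epsilon>0$, (2) and (3) allow us to fix maps with the following properties under the reference law.

- $\psi_1(\mathbf U_1)$ has rate $H(U_1|B,C_1,W')+\epsilon$. Together with $(\mathbf B,\mathbf C_1,\mathbf W')$, it determines $\mathbf U_1$.
- $\phi_1(\mathbf C_1)$ has three fields, of rates $H(C_1|B)+\epsilon$, $H(U_1|B,C_1,W')+\epsilon$ and $R_1$. The first field and $\mathbf B$ determine $\mathbf C_1$. The whole string is nearly uniform and independent of $\mathbf W_1$.
- $\psi_2$ and $\phi_2$ are defined symmetrically.
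- The key $K^{(b)}$ is a function of $(\mathbf C^{(b)},\mathbf U^{(b)})$, as long as $\phi_1$ and $\phi_2$ together. It is nearly uniform and independent of $(\mathbf Z^{(\le b)},\mathbf W'^{(b)})$. We split it into two pads $K_1^{(b)},K_2^{(b)}$.

*Start-up:* By hypothesis there is a fixed code with positive rate in one direction and small error and leakage. Viewed as a wiretap channel from its message to the estimate and Eve's observation, it has positive secrecy capacity. Wiretap codes with exponentially small error and leakage [16] therefore supply $O(m)$ shared secret bits, with negligible defect. This takes $O(m)$ channel uses and $O(m)$ energy, with constants independent of $L$.

These bits provide initial keys $K^{(-1)},K^{(0)}$ and a sample of $\mathbf W^{(1)}$. We treat these as exact, at a negligible cost in total variation.

*Encoding:* In block $b$, user $i$ forms

$$
\Pi_i^{(b)}=\bigl(0,\ \psi_i(\mathbf U_i^{(b-1)}),\ M_i^{(b)}\bigr)\oplus K_i^{(b-2)},
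$$

with a zero second field when $b=1$. It draws $\mathbf C_i^{(b)}$ from the reference law conditioned on $\mathbf W_i^{(b)}$ and on $\phi_i=\Pi_i^{(b)}$. If this event is null, it draws without the last condition and we count an error. It then draws and transmits $\mathbf X_i^{(b)}$.

*Decoding:* The other user reads the first field of $\Pi_i^{(b)}$ from the pad and decodes $\mathbf C_i^{(b)}$. This reveals $\mathbf W_i^{(b)}$ and $\Pi_i^{(b)}$, hence the message and $\psi_i(\mathbf U_i^{(b-1)})$. Since $\mathbf W'^{(b-1)}=\mathbf W^{(b)}$ is now known, it decodes $\mathbf U_i^{(b-1)}$.

Both users then compute $K^{(b-1)}$, in time for block $b+1$, and draw their components of $\mathbf U^{(b)}$ and $\mathbf W'^{(b)}$.

*Leakage analysis:* Let $\mathcal H_0$ be the system in which every decoded quantity is replaced by its true value. It agrees with the real system until the first error. Let $\mathcal H_j$ be $\mathcal H_0$ with $K^{(1)},\dots,K^{(j)}$ replaced by fresh uniform strings. Let $\Omega^{(b)}$ collect the configuration variables of block $b$ and the strings $\Pi_i^{(b)}$. In the reference process, set $\Pi_i=\phi_i(\mathbf C_i)$.

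In $\mathcal H_j$, the strings $\Pi_i^{(b)}$ with $b\le j+2$ are uniform and independent of the past and of the messages $M$. Therefore $\Omega^{(\le j+2)}$ is independent of $M$. By the uniformity of $\phi_i$, its law is negligibly far from the reference law.

It follows that, in $\mathcal H_{j-1}$, the key $K^{(j)}$ is nearly uniform and independent of $(M,\mathbf Z^{(\le j)},\Omega^{(j+1)})$. Indeed, in the reference process $\Omega^{(j+1)}$ depends on the past only through $\mathbf W'^{(j)}$. In both $\mathcal H_{j-1}$ and $\mathcal H_j$, the blocks after $j+1$ are produced from $(M,K^{(j)},\Omega^{(j+1)})$ by the same kernel. Hence

$$
(M,\mathbf Z^{(\le j)},\Omega^{(j+1)},\dots,\Omega^{(L)})
\text{ has negligibly different laws in }\mathcal H_{j-1}\text{ and }\mathcal H_j .\tag{4}
$$

In $\mathcal H_{L-2}$, Eve's observation is independent of $M$. By (4), the same holds in $\mathcal H_0$ up to negligible total variation.

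*Probability of error analysis:* The error events of block $b$ are determined by $(\Omega^{(b-1)},\Omega^{(b)})$. By (4), this pair has nearly the same law in $\mathcal H_0$ as in $\mathcal H_{\max(b-2,0)}$, where it nearly has the reference law. The error probability is therefore negligible, and the real system is negligibly far from $\mathcal H_0$.

*Conclusion:* The message set has size $e^{O(m)}$, so negligible total variation implies vanishing mutual information [17, Lemma 1]. Since $C_i$ is finite-valued, the power in each block tends to $\mathbb E|X_i|^2<\rho_i$. For large $L$, this slack pays for the start-up energy, and the rate lost in the start-up is arbitrarily small. ∎

## IV. GAUSSIAN TWO-WAY WIRETAP CHANNEL

### A. Main Results

The capacity is expressed through two quantities. The first depends only on $h_1,h_2$:

$$
F=\max_{\alpha,\beta}\Bigl\{\cos^2(\alpha+\beta)+h_1\cos^2\alpha+h_2\cos^2\beta+2\sqrt{h_1h_2}\cos\alpha\cos\beta\sin(\alpha+\beta)\Bigr\}.\tag{5}
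$$

The second is

$$
\Gamma(\rho_1,\rho_2)=\sup_{\substack{0<P_i\le\rho_i\\0\le\kappa<1}}
\frac{P_1P_2(1-\kappa^2)^2}{\gamma_1^2P_1+\gamma_2^2P_2-2\kappa\gamma_1\gamma_2\sqrt{P_1P_2}}
\prod_{i=1}^2(\det\mathbf H_i)^2\Bigl(\frac{\rho_i-P_i}{d_i-1}\Bigr)^{d_i-1},\tag{6}
$$

where the last factor equals one if $d_i=1$. Let $\Gamma_0$ be the same supremum restricted to $\kappa=0$. Both are nondecreasing in the powers and homogeneous of degree $d-1$. The objective has positive derivative in $\kappa$ at $\kappa=0$, so $\Gamma>\Gamma_0$.

*Proposition 2 (Main result):* If $d_1+d_2\ge3$, then at high power

$$
C_\Sigma=\tfrac12\log(\Gamma F)+o(1).
$$

Moreover, for every $\epsilon>0$ there is a constant $c$ such that, for large $\rho$, all pairs with $R_i\le\frac{d_i}2\log\rho-c$ and $R_1+R_2\le\frac12\log(\Gamma F)-\epsilon$ are achievable.

For the scalar channel, let $h_{\min},h_{\max}$ be the smaller and the larger gain, and let

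$$\eta=\frac{2\sqrt{h_1h_2\rho_1\rho_2}}{h_1\rho_1+h_2\rho_2}.$$

*Proposition 3:* For the scalar channel,

$$
\Gamma_0=\frac{\rho_1\rho_2}{h_1\rho_1+h_2\rho_2},\qquad
\Gamma=\Gamma_0\max_{0\le\kappa<1}\frac{(1-\kappa^2)^2}{1-\eta\kappa}.
$$

There is $\Delta=\Delta(h_1,h_2,\eta)>0$ such that, at high power,

$$
\max\Bigl\{\tfrac12\log\bigl(\Gamma(1+h_{\max})\bigr),\ \tfrac12\log(\Gamma_0F)+\Delta\Bigr\}-o(1)\le C_\Sigma\le\tfrac12\log(\Gamma F)+o(1).
$$

*Remark* Appendix A shows that $F\le(1+h_1)(1+h_2)$ and $F\le1+(\sqrt{h_1}+\sqrt{h_2})^2$. Hence

$$
\frac F{1+h_{\max}}\le\min\Bigl\{1+h_{\min},\ \Bigl(1+\sqrt{\tfrac{h_{\min}}{1+h_{\max}}}\Bigr)^2\Bigr\},
$$

and the scalar bounds meet as $h_{\min}/(1+h_{\max})\to0$. For $h_i=h$ and $\rho_i=\rho$, the best correlation is $\kappa=1/3$, and

$$
C_\Sigma=\tfrac12\log\frac{16\rho}{27h}+O(h)+o(1).
$$

### B. Outer Bound

*Proposition 4:* For all $d_1,d_2\ge1$, all powers and all $\mu>0$, even under weak secrecy,

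$$
C_\Sigma\le\tfrac12\log\bigl(F\,\Gamma(\hat\rho_1,\hat\rho_2)\bigr)+\tfrac d2\log(1+1/\mu),\qquad
\hat\rho_i=\rho_i+\mu\|\mathbf H_i^{-1}\|_{\mathrm F}^2 .
$$

The same expression with $\Gamma_0$ bounds the rate of any secret key distilled, with unlimited public discussion, from i.i.d. channel uses whose inputs are independent given a public time-sharing variable.

Taking $\mu=\sqrt\rho$ gives the upper bounds in Propositions 2 and 3.

*Remark* The sum rate in (1), with or without the key generation of [1], is the rate of a key of this kind. One exchanges the $\mathbf C_i$ by Slepian–Wolf coding, hashes them, and appends the key from the jamming noise. Such schemes therefore achieve at most $\frac12\log(\Gamma_0F)+o(1)$. By Propositions 2 and 3, they fall short of capacity by a positive constant on every channel of Definition 3.

The proof uses two lemmas. Let $a=(\sqrt{h_1},0)$ and $b=(0,\sqrt{h_2})$.

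*Lemma 1:* There are $p,q\in\mathbb R^2$, $0<r<1$ and $s>r$ such that

$$
p+q=a+b,\qquad|p-a|^2=(1-r)\Bigl(\frac{s^2}r-1\Bigr),\qquad\frac{(|p|^2+s^2)(|q|^2+s^2)}{s^2}=rF .
$$

Moreover, $\cos(\alpha+\beta)\ne0$ at every maximizer of (5).

*Proof:* see Appendix A. ∎

*Lemma 2:* Let $S_1,S_2$ be real random variables with finite variances and finite $\mathsf h(S_1,S_2|T)$. There are $\sigma_i>0$ with $\sigma_i^2\le\mathbb ES_i^2$, and $\kappa\in[0,1)$, such that

$$
\mathsf h(S_1|S_2,T)+\mathsf h(S_2|S_1,T)-\mathsf h(S_1+S_2|T)\le\frac12\log\frac{\sigma_1^2\sigma_2^2(1-\kappa^2)^2}{\sigma_1^2+\sigma_2^2-2\kappa\sigma_1\sigma_2}.
$$

If $S_1,S_2$ are independent given $T$, one can take $\kappa=0$.

*Proof:* see Appendix B. ∎

*Proof of Proposition 4:*

*Auxiliary receiver:* Project the two links onto $a_1$ and $a_2$:

$$
A^\circ=\Bigl(\frac{a_1^{\mathsf T}\mathbf H_1X_1}{|a_1|},\frac{a_2^{\mathsf T}Y_1}{|a_2|}\Bigr),\qquad
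B^\circ=\Bigl(\frac{a_1^{\mathsf T}Y_2}{|a_1|},\frac{a_2^{\mathsf T}\mathbf H_2X_2}{|a_2|}\Bigr).
$$

The difference $D=B^\circ-A^\circ$ is a standard normal vector made of channel noise, and $Z=a\cdot A^\circ+b\cdot B^\circ+N_e$. With $\tau^2=s^2-r^2$ and a fresh standard normal $N'$, define

$$
J=p\cdot A^\circ+q\cdot B^\circ+rN_e+\tau N' .
$$

Because $p+q=a+b$, the output $J$ equals $g_1^{\mathsf T}X_1+g_2^{\mathsf T}X_2$ plus independent Gaussian noise. Also,

$$J-Z=-(p-a)\cdot D-(1-r)N_e+\tau N',$$

which has variance $\tau^2/r$ by Lemma 1. The noise $N'$ affects neither the users nor Eve, so

$$
I(M;J^n|Z^n)\le\tfrac n2\log\frac{\tau^2/r}{\tau^2}=\tfrac n2\log\frac1r .\tag{7}
$$

Let $\mathcal A_t$ and $\mathcal B_t$ be the complete views of Alice and Bob after $t$ channel uses. Both users can decode $M=(M_1,M_2)$. Secrecy, Fano's inequality and (7) give

$$
\begin{aligned}
n(R_1+R_2)&\le H(M|J^n)+I(M;J^n|Z^n)+o(n)\\
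&\le I(\mathcal A_n;\mathcal B_n|J^n)+\tfrac n2\log\frac1r+o(n).
\end{aligned}\tag{8}
$$

*Dependence balance:* By the chain rule, the increment of $I(\mathcal A_t;\mathcal B_t|J^t)$ at time $t$ equals

$$
\mathsf h(Y_{1t},J_t|\mathcal A_{t-1},J^{t-1})+\mathsf h(Y_{2t},J_t|\mathcal B_{t-1},J^{t-1})-\mathsf h(J_t|J^{t-1})-\log s,
$$

where $\log s=\mathsf h(Y_1,Y_2,J|X_1,X_2)$. The initial views are independent, and each view determines the user's next input. Take $t$ uniform and $T=(t,J^{t-1})$. Then $I(\mathcal A_n;\mathcal B_n|J^n)\le n\delta(X)$, where $\mathbb E|X_i|^2\le\rho_i$ and

$$
\delta(X)=\mathsf h(Y_1,J|X_1,T)+\mathsf h(Y_2,J|X_2,T)-\mathsf h(J|T)-\log s .
$$

*Smoothing:* Adding an independent Gaussian vector $G$ to $X_1$ cannot decrease $\delta$. To see this, mark the new variables with hats. The first term does not decrease, since conditioning it further on $G$ returns its old value. The second term increases by $I(G;\hat Y_2,\hat J|X_2,T)$, and $\mathsf h(J|T)$ increases by $I(G;\hat J|T)$. The former is at least the latter, because $G$ is independent of $(X_2,T)$. The same argument applies to $X_2$.

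We may thus replace $X_i$ by $\hat X_i=X_i+\mathbf H_i^{-1}G_i$, with independent $G_i\sim\mathcal N(0,\mu I)$. Then $\mathbb E|\hat X_i|^2\le\hat\rho_i$, and

$$
\begin{aligned}
\mathsf h(\hat Y_2|\hat X_2,T)&=\mathsf h(\mathbf H_1\hat X_1|\hat X_2,T)+I(N_2;\hat Y_2|\hat X_2,T)\\
&\le\log|\det\mathbf H_1|+\mathsf h(\hat X_1|\hat X_2,T)+\tfrac{d_1}2\log(1+1/\mu),
\end{aligned}
$$

since the mutual information is at most $I(N_2;G_1+N_2)$. The symmetric bound holds for $\hat Y_1$.

*Single-letter evaluation:* For any inputs, $J-(a+b)\cdot A^\circ$ has variance $|q|^2+s^2$, and $J-(a+b)\cdot B^\circ$ has variance $|p|^2+s^2$. Lemma 1 therefore gives

$$
\mathsf h(\hat J|\hat X_1,\hat Y_1,T)+\mathsf h(\hat J|\hat X_2,\hat Y_2,T)-\log s\le\tfrac12\log(rF).
$$

Put $S_i=\gamma_i\hat X_{i,1}$. Then $\mathsf h(\hat J|T)\ge\mathsf h(S_1+S_2|T)$. The Gaussian maximum-entropy bound on the other coordinates gives

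$$
\mathsf h(\hat X_1|\hat X_2,T)\le\mathsf h(S_1|S_2,T)-\log\gamma_1+\frac{d_1-1}2\log\frac{\hat\rho_1-\mathbb E\hat X_{1,1}^2}{d_1-1},
$$

and symmetrically for user 2. Apply Lemma 2 and set $P_i=\sigma_i^2/\gamma_i^2\le\mathbb E\hat X_{i,1}^2$. We obtain

$$
\delta(X)\le\tfrac12\log\bigl(rF\,\Gamma(\hat\rho_1,\hat\rho_2)\bigr)+\tfrac d2\log(1+1/\mu).
$$

Substituting in (8) proves the first claim.

*Independent inputs:* Let $K$ be the key and $E$ the public transcript, and condition throughout on the time-sharing sequence. As in [12],

$$H(K|E,Z^n)\le H(K|E,J^n)+I(K,E;J^n|Z^n).$$

The last term obeys the bound in (7). Public discussion cannot increase the conditional mutual information between the two views. By Fano's inequality, the first term is thus at most

$$nI(X_1,Y_1;X_2,Y_2|J,T)+o(n)=n\delta(X)+o(n),$$

where $T$ is now the time-sharing variable. Smoothing preserves conditional independence, so Lemma 2 applies with $\kappa=0$. ∎

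### C. Evaluation of the Achievable Region

We send $X_i=\sqrt\rho\,S_i+\mathbf H_i^{-1}V_i$, where $S_i$ is decoded by the other user and $V_i$ is jamming noise. The following objects are fixed independently of $\rho$.

- Independent centered Gaussian vectors $V_1,V_2$, possibly degenerate. As in [1], they induce a source
$$\tilde A=(V_1,V_2+N_1),\qquad\tilde B=(V_1+N_2,V_2),\qquad\tilde Z=a_1^{\mathsf T}V_1+a_2^{\mathsf T}V_2+N_e .$$
- Linear forms $U_1$ of $\tilde A$ and $U_2$ of $\tilde B$, with nonsingular joint covariance and with $\operatorname{Var}(U_1|\tilde B),\operatorname{Var}(U_2|\tilde A)>0$. The form $U_2$ may be omitted, together with its term below.
- Finite-valued $W_1'$ drawn from $\tilde A$ and $W_2'$ drawn from $\tilde B$. The pair $W$ is an independent copy of $W'$.
- Vectors $S_i$ drawn from $W_i$, with $\mathbb E|S_i|^2\le\bar\rho_i$ and finite $\mathsf h(S_i|W_i)$.

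Define

$$
\begin{aligned}
\Theta&=I(W_1;W_2)+\mathsf h(S_1|W_2)+\mathsf h(S_2|W_1)-\tfrac12\log\mathbb E(g_1^{\mathsf T}S_1+g_2^{\mathsf T}S_2)^2+\log|\det\mathbf H_1\det\mathbf H_2|,\\
\Phi&=\mathsf h(U,\tilde Z|W')-\mathsf h(U_1|\tilde B,W')-\mathsf h(U_2|\tilde A,W')-\mathsf h(V_1+N_2)-\mathsf h(V_2+N_1).
\end{aligned}
$$

*Lemma 3:* For every $\epsilon>0$ there is $c$ such that, for large $\rho$, all pairs with

$$
R_i\le\tfrac{d_i}2\log\rho-c,\qquad R_1+R_2\le\tfrac{d-1}2\log\rho+\Theta+\Phi-\epsilon
$$

are achievable. In particular, $C_\Sigma\ge\frac{d-1}2\log\rho+\Theta+\Phi-o(1)$.

*Proof:* see Appendix C. ∎

We now construct two components and combine them in the proofs below.

*Key generation component:* Let $V_1,V_2$ be scalars of variance $\mu$, so that $\tilde Z=\sqrt{h_1}V_1+\sqrt{h_2}V_2+N_e$. For a maximizer $(\alpha,\beta)$ of (5), take

$$
U_1=(V_2+N_1)\cos\alpha-V_1\sin\alpha,\qquad U_2=(V_1+N_2)\cos\beta-V_2\sin\beta .\tag{9}
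$$

Then $\det\operatorname{Cov}(U)=\mu^2\cos^2(\alpha+\beta)+O(\mu)$. Both $V_1$ and $V_2$ cancel in

$$
\cos(\alpha+\beta)\tilde Z-(\sqrt{h_2}\cos\beta+\sqrt{h_1}\sin\beta)U_1-(\sqrt{h_1}\cos\alpha+\sqrt{h_2}\sin\alpha)U_2 .
$$

The variance of this combination is

$$
\cos^2(\alpha+\beta)+\cos^2\alpha\,(\sqrt{h_2}\cos\beta+\sqrt{h_1}\sin\beta)^2+\cos^2\beta\,(\sqrt{h_1}\cos\alpha+\sqrt{h_2}\sin\alpha)^2,
$$

which expands to $F$.

Since $\cos(\alpha+\beta)\ne0$, the conditional covariance of the noises given $U$ tends to the identity as $\mu\to\infty$. Hence $\operatorname{Var}(\tilde Z|U)\to F/\cos^2(\alpha+\beta)$. Also, $\operatorname{Var}(U_1|\tilde B)$ and $\operatorname{Var}(U_2|\tilde A)$ tend to one. Writing $\Phi^\circ$ for the value of $\Phi$ with $W'$ constant, we get

$$
\det\operatorname{Cov}(U,\tilde Z)=\mu^2(F+o(1)),\qquad\Phi^\circ\to\tfrac12\log F .\tag{10}
$$

*Correlation component:* Fix $P_1,P_2$ and $\kappa>0$ feasible in (6) for the powers $\bar\rho_i$, with positive objective value $\Gamma_*$. Suppose that one coordinate $V^\circ$ of $V_1$ has variance $\kappa^2/(1-\kappa^2)$. Bob sees $V^\circ+N^\circ$, where $N^\circ$ is the corresponding coordinate of $N_2$, and

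$$
\mathsf h(V^\circ+N^\circ)=-\tfrac12\log(1-\kappa^2).\tag{11}
$$

After normalization, $V^\circ$ and $V^\circ+N^\circ$ form a standard normal pair with correlation $\kappa$. Let $W_1',W_2'$ be their finite conditional-mean quantizations. With fresh standard normals $G_i$ and $0<\theta<1$, take

$$
S_{1,1}=\sqrt{P_1}\bigl(\sqrt{1-\theta}\,W_1+\sqrt\theta\,G_1\bigr),\qquad
S_{2,1}=-\sqrt{P_2}\bigl(\sqrt{1-\theta}\,W_2+\sqrt\theta\,G_2\bigr).
$$

The other coordinates of $S_i$ are independent centered Gaussians of variance $(\bar\rho_i-P_i)/(d_i-1)$.

As the quantizers are refined, $I(W_1;W_2)\to-\frac12\log(1-\kappa^2)$. Conditioning on the unquantized version of $W_2$ and using the continuity bound (14) gives

$$\liminf\mathsf h(S_{1,1}|W_2)\ge\tfrac12\log\bigl(P_1(1-(1-\theta)\kappa^2)\bigr),$$

and symmetrically for user 2. Letting $\theta\to0$, we obtain for any $\epsilon>0$ a choice with

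$$
\Theta\ge\tfrac12\log\Gamma_*-\tfrac12\log(1-\kappa^2)-\epsilon .\tag{12}
$$

The second term of (12) exactly repays the cost (11) of creating the correlation.

*Proof of Proposition 2:* By symmetry, assume $d_1\ge2$. Choose a unit vector $e$ orthogonal to $a_1$. Place the two jamming variables of the key generation component along $a_1/|a_1|$ and $a_2/|a_2|$, and apply (9) to these coordinates. Add $V^\circ e$ to $V_1$, and use it for the correlation component.

The pair $(V^\circ,N^\circ)$ is independent of $\tilde Z$ and of the coordinates used in (9). Hence, by (11),

$$\Phi=\Phi^\circ+\tfrac12\log(1-\kappa^2).$$

By (10) and (12), $\Theta+\Phi$ can be made at least $\frac12\log(\Gamma(\bar\rho_1,\bar\rho_2)F)-\epsilon$ for any $\epsilon>0$. Lemma 3 and the homogeneity of $\Gamma$ prove achievability. Proposition 4 gives the converse. ∎

### D. The Scalar Channel

Here there is no direction orthogonal to $a_1$, so correlation and key must come from the same noise.

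*Proof of Proposition 3:*

*Value of $\Gamma$:* The objective in (6) is at most $(1-\kappa^2)\min(P_1/h_2,P_2/h_1)$, so the supremum is attained. Put $z=\sqrt{h_1P_1/(h_2P_2)}$ and $\eta'=2z/(1+z^2)$. For fixed powers, the best correlation is

$$\kappa=\frac{\eta'}{2+\sqrt{4-3\eta'^2}}<\min(z,1/z).$$

At such a $\kappa$, both partial derivatives in $P_1,P_2$ are positive. Thus $P_i=\rho_i$ at the maximizer. The same is clear for $\Gamma_0$.

*First lower bound:* Assume $h_2\ge h_1$. Take $V_1=V^\circ$ with the correlation component, and let $V_2$ have variance $\mu$. Put $U_1=V_2+N_1$ and omit $U_2$. Then $\mathsf h(U_1|\tilde B,W')=0$ and

$$
\mathsf h(U_1,\tilde Z|W')\ge\mathsf h(U_1,\tilde Z|V_1,N_2)=\tfrac12\log(1+\mu+h_2\mu).
$$

Therefore

$$\Phi\ge\tfrac12\log\frac{1+\mu+h_2\mu}{1+\mu}+\tfrac12\log(1-\kappa^2).$$

For large $\mu$, (12) and Lemma 3 give the bound $\frac12\log(\Gamma(1+h_2))-o(1)$.

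*Second lower bound:* We keep the key generation component (9) and extract a weak correlation from a high-frequency function of the source. Alice knows

$$\hat U=V_1\cos\beta-(V_2+N_1)\sin\beta,$$

and $U_2-\hat U$ is standard normal. For $\omega>0$ and $0<\xi\le1$, draw signs $W_1',W_2'\in\{\pm1\}$ with

$$
\mathbb E[W_1'|\tilde A]=\xi\sin(\omega\hat U),\qquad\mathbb E[W_2'|\tilde B]=\sin(\omega U_2).
$$

Both signs are uniform by symmetry. Put $\lambda=e^{-\omega^2/2}$. As $\mu\to\infty$, their correlation satisfies

$$
t=\mathbb EW_1'W_2'=\tfrac\xi2\bigl(\lambda-e^{-\omega^2\operatorname{Var}(U_2+\hat U)/2}\bigr)\to\tfrac12\xi\lambda .
$$

For a uniform sign $W$, we use $I(W;Y)\le\mathbb E\bigl[\mathbb E[W|Y]^2\bigr]$, which bounds divergence by $\chi^2$.

Take $S_1=\sqrt{\bar\rho_1}\,W_1|G_1|$ and $S_2=-\sqrt{\bar\rho_2}\,W_2|G_2|$. Each $S_i$ is Gaussian, and $I(S_1;W_2)=I(S_2;W_1)=I(W_1;W_2)\le t^2$. Hence

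$$
\begin{aligned}
\Theta&=\tfrac12\log\Gamma_0(\bar\rho_1,\bar\rho_2)-I(W_1;W_2)-\tfrac12\log\Bigl(1-\frac{2\eta t}\pi\Bigr)\\
&\ge\tfrac12\log\Gamma_0(\bar\rho_1,\bar\rho_2)+\frac{\eta t}\pi-t^2 .
\end{aligned}
$$

Next we bound $\Phi$. Since $W_2'$ is drawn from $U_2$ alone,

$$
\begin{aligned}
I(W';U,\tilde Z)&\le I(W_2';U_2)+I(W_1';U,\tilde Z),\\
I(U_2;W'|\tilde A)&\ge I(W_2';U_2)-I(W_2';\tilde A).
\end{aligned}
$$

Consequently,

$$
\begin{aligned}
\Phi&\ge\Phi^\circ-I(W_2';\tilde A)-I(W_1';U,\tilde Z)\\
&\ge\Phi^\circ-e^{-\omega^2\operatorname{Var}(U_2|\tilde A)}-\xi^2e^{-\omega^2\operatorname{Var}(\hat U|U,\tilde Z)},
\end{aligned}
$$

where the last step uses the Gaussian characteristic function.

The pair $(\hat U,U_1)$ is an invertible linear function of $\tilde A$, with covariance determinant $\mu(\mu+1)\cos^2(\alpha+\beta)$. Moreover $\operatorname{Var}(U_2|\tilde A)\to1$ and $\operatorname{Var}(\tilde Z|\tilde A,U_2)\ge1$. Dividing $\det\operatorname{Cov}(\hat U,U,\tilde Z)$ by the determinant in (10) gives

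$$\liminf_{\mu\to\infty}\operatorname{Var}(\hat U|U,\tilde Z)\ge\nu:=\cos^2(\alpha+\beta)/F\in(0,1).$$

As $\mu\to\infty$, the excess of $\Theta+\Phi$ over $\frac12\log(\Gamma_0(\bar\rho_1,\bar\rho_2)F)$ is therefore at least

$$
\frac{\eta\xi\lambda}{2\pi}-\frac{\xi^2\lambda^2}4-\lambda^2-\xi^2\lambda^{2\nu}.
$$

With $\xi=4\pi\lambda/\eta$, this equals $\lambda^2-O(\lambda^{2+2\nu})$, which is positive for large $\omega$. Lemma 3 completes the proof. ∎

## V. CONCLUSION AND PERSPECTIVES

We have extended cooperative jamming to inputs that are correlated through the channel noise. When one user has at least two antennas and the eavesdropper has one, this strategy attains the secrecy sum capacity at high power, including its constant term. Schemes based on i.i.d. independent inputs miss that constant for all gains, also on the scalar channel.

The most desirable statement is Proposition 2 without the condition $d_1+d_2\ge3$. We have neither proved nor disproved it: for scalar links, our bounds meet in the limit $h_{\min}/(1+h_{\max})\to0$ but leave a gap at fixed gains. We have also not determined the region near its two corners, where one link has little rate to spare for reconciliation. The exact capacity at finite power and the case of an eavesdropper with several antennas remain open as well.

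## APPENDIX A
## PROOF OF LEMMA 1

Let $x=(\cos\alpha,\sin\alpha)$ and $y=(\sin\beta,\cos\beta)$. Put $k=x\cdot y=\sin(\alpha+\beta)$, $m_1=a\cdot x$ and $m_2=b\cdot y$. The objective in (5) is

$$
f=1-k^2+m_1^2+m_2^2+2km_1m_2=(1+m_1^2)(1+m_2^2)-(m_1m_2-k)^2 .
$$

These two forms give the bounds on $F$ quoted after Proposition 3.

*Signs at a maximizer:* Replacing $x$ by $-x$, or $y$ by $-y$, does not change $f$. We may thus assume $m_1,m_2\ge0$. At $\alpha=\beta=0$, the objective equals $1+h_1+h_2$ and has nonzero gradient. So $F>1+h_1+h_2$, which forces $k,m_1,m_2>0$. If $k=1$, then $x=y$ and $f=((a+b)\cdot x)^2\le h_1+h_2$. Hence $k<1$, that is, $\cos(\alpha+\beta)\ne0$.

*Stationarity:* Put $\nu_1=m_1+km_2$, $\nu_2=m_2+km_1$ and $\zeta=m_1m_2-k$. The gradient of $f$ in $x$ is $2(\nu_1a+\zeta y)$, and it must be parallel to $x$. Together with the same condition in $y$, this gives

$$
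a=m_1x-\frac\zeta{\nu_1}(y-kx),\qquad b=m_2y-\frac\zeta{\nu_2}(x-ky).\tag{13}
$$

Taking the inner product of these expressions,

$$
0=a\cdot b=km_1m_2-\frac{\zeta(1-k^2)}{\nu_1\nu_2}(F-1+km_1m_2).
$$

Therefore $\zeta>0$. Define

$$
r=1-\frac{\zeta(1-k^2)}{\nu_1\nu_2}=\frac{kF}{\nu_1\nu_2}\in(0,1),
$$

where the second equality follows by expansion. Set

$$p=rm_1x,\qquad q=rm_2y,\qquad s^2=r^2m_1m_2/k .$$

*Verification:* We have $\nu_1-k\nu_2=m_1(1-k^2)$ and $\nu_2-k\nu_1=m_2(1-k^2)$. Adding the two equations in (13) then gives $a+b=p+q$.

Next, $|p|^2+s^2=r^2m_1\nu_2/k$ and $|q|^2+s^2=r^2m_2\nu_1/k$. Their product divided by $s^2$ is $r^2\nu_1\nu_2/k=rF$.

Finally, $p-a=-(1-r)m_1x+\frac\zeta{\nu_1}(y-kx)$ is an orthogonal decomposition. Hence

$$
\frac{|p-a|^2}{1-r}=(1-r)m_1^2+\frac{\zeta\nu_2}{\nu_1}
=\frac\zeta k-\frac{(1-r)m_1m_2}k=\frac{s^2}r-1 .
$$

The middle equality is equivalent to $(1-r)m_1\nu_2=\zeta(\nu_1-k\nu_2)/\nu_1$, which holds by the definition of $r$. In particular $s^2\ge r>r^2$. **QED**

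## APPENDIX B
## PROOF OF LEMMA 2

We use the entropic form of the geometric Brascamp–Lieb inequality [18, Sec. 3]. It states that if unit vectors $u_j$ and weights $c_j\ge0$ satisfy $\sum_jc_ju_ju_j^{\mathsf T}=I$, then

$$\mathsf h(\Xi)\le\sum_jc_j\,\mathsf h(u_j\cdot\Xi).$$

By averaging, it also holds conditionally on $T$.

Let $S_3=S_1+S_2$, $s_j=e^{\mathsf h(S_j|T)}$ and $Q=e^{\mathsf h(S_1,S_2|T)}$. The left side in the lemma equals $\log(Q^2/(s_1s_2s_3))$. We claim that there is a non-obtuse triangle with sides $\sigma_j\le s_j$ and area at least $Q/2$.

Suppose first that one $s_j^2$ is at least the sum of the other two. Take the right triangle whose legs are the two smaller numbers. Any two of $S_1,S_2,S_3$ have conditional joint entropy $\log Q$, so subadditivity proves the claim.

Otherwise, $s_1,s_2,s_3$ are the sides of an acute triangle, with opposite angles $\vartheta_1,\vartheta_2,\vartheta_3$. Choose $w_1,w_2\in\mathbb R^2$ and $w_3=w_1+w_2$ with $|w_j|=s_j$. Put $u_j=w_j/s_j$ and

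$$c_j=\frac{\cos\vartheta_j}{\sin\vartheta_k\sin\vartheta_l},\qquad\{j,k,l\}=\{1,2,3\}.$$

On the unit normal to $w_1$, the quadratic form of $\sum_jc_ju_ju_j^{\mathsf T}$ equals

$$c_2\sin^2\vartheta_3+c_3\sin^2\vartheta_2=\frac{\sin(\vartheta_2+\vartheta_3)}{\sin\vartheta_1}=1 .$$

The same holds on the other two normals. Three pairwise nonparallel directions determine a quadratic form in the plane, so the matrix is the identity.

Define $\Xi$ by $w_j\cdot\Xi=S_j$. Each $\mathsf h(u_j\cdot\Xi|T)$ is zero, so $\mathsf h(\Xi|T)\le0$. Thus $Q\le|\det(w_1,w_2)|$, which is twice the area. This proves the claim.

Let $\kappa$ be the cosine of the angle between the sides $\sigma_1$ and $\sigma_2$. Then

$$Q^2\le\sigma_1^2\sigma_2^2(1-\kappa^2),\qquad\sigma_3^2=\sigma_1^2+\sigma_2^2-2\kappa\sigma_1\sigma_2,\qquad\sigma_i^2\le s_i^2\le\mathbb ES_i^2\quad(i=1,2).$$

Together with $\sigma_j\le s_j$, these give the stated inequality. Under conditional independence, the entropy power inequality gives $s_3^2\ge s_1^2+s_2^2$. The first case then applies with $\kappa=0$. **QED**

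## APPENDIX C
## PROOF OF LEMMA 3

We use the following continuity bound of Polyanskiy and Wu [19]. For an independent standard normal vector $G$,

$$
|\mathsf h(X+G|T)-\mathsf h(X'+G|T)|\le c_0\,(1+\|X\|_2+\|X'\|_2)\,\|X-X'\|_2,\tag{14}
$$

where $\|\cdot\|_2$ is the root mean square and $c_0$ depends only on the dimension. The conditional form follows from the unconditional one by the Cauchy–Schwarz inequality.

The hypothesis of Proposition 1 holds for large $\rho$. If Bob jams at full power, Eve's signal-to-noise ratio stays bounded while Bob's grows, so the resulting wiretap channel has positive secrecy capacity. By shrinking both $S_i$ slightly, we may also assume $\mathbb E|S_i|^2<\bar\rho_i$.

*Configuration:* Let $[\,\cdot\,]$ denote finite quantization. Apply Proposition 1 with

$$C_i=(W_i,[S_i]),\qquad X_i=\sqrt\rho\,[S_i]+\mathbf H_i^{-1}V_i,$$

and with $[U_i]$ in place of $U_i$. The power constraints hold for large $\rho$ and fine quantization.

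Given $C$, the observations $A,B,Z$ are equivalent to $\tilde A,\tilde B,\tilde Z$. The latter, together with $U$ and $W'$, are independent of $C$. Hence

$$
\begin{aligned}
H(C|Z,W')&=H(C)-\mathsf h(Z|W')+\mathsf h(\tilde Z|W'),\\
H(C)-H(C_1|B)-H(C_2|A)&=I(W_1;W_2)+I(C_1;B|C_2)+I(C_2;A|C_1),\\
I(C_1;B|C_2)&=\mathsf h(Y_2|W_2)-\mathsf h(V_1+N_2),
\end{aligned}
$$

and symmetrically for user 2. The sum-rate bound in (2) therefore equals

$$
\begin{aligned}
&I(W_1;W_2)+\mathsf h(Y_2|W_2)+\mathsf h(Y_1|W_1)-\mathsf h(Z|W')-I(W';Z|W)\\
&\quad+\mathsf h(\tilde Z|W')-\mathsf h(V_1+N_2)-\mathsf h(V_2+N_1)+\Psi,
\end{aligned}\tag{15}
$$

where

$$
\begin{aligned}
\Psi&=H([U]|\tilde Z,W')-H([U_1]|\tilde B,W')-H([U_2]|\tilde A,W')\\
&=I([U_1];\tilde B|W')+I([U_2];\tilde A|W')-I([U_1];[U_2]|W')-I([U];\tilde Z|W').
\end{aligned}
$$

*Quantization of $U$:* Along refining quantizers, these four informations converge to their unquantized values. Those values are finite, by Gaussian nondegeneracy and because $W'$ is finite-valued. The second line of (15) thus converges to $\Phi$. Fix quantizers, independent of $\rho$, for which it is within $\epsilon/2$ of $\Phi$.

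*Quantization of $S$:* For fixed $\rho$, let $[S_i]\to S_i$ in mean square. By (14), the first line of (15) converges to its value for the unquantized $S_i$. For those,

$$
\begin{aligned}
\mathsf h(Y_2|W_2)&\ge\tfrac{d_1}2\log\rho+\log|\det\mathbf H_1|+\mathsf h(S_1|W_2),\\
\mathsf h(Z|W')&\le\tfrac12\log\bigl(\rho\,\mathbb E(g_1^{\mathsf T}S_1+g_2^{\mathsf T}S_2)^2+O(1)\bigr),
\end{aligned}
$$

with the symmetric bound for $Y_1$.

It remains to bound $I(W';Z|W)$. We have $Z/\sqrt\rho=g_1^{\mathsf T}S_1+g_2^{\mathsf T}S_2+\tilde Z/\sqrt\rho$. The sum of the first two terms has a density given $W$, and translation is continuous in $L^1$. Given $W$, the joint law of $(W',Z/\sqrt\rho)$ therefore converges in total variation to a product law. Since $W'$ is finite-valued, $I(W';Z|W)\to0$.

The first line of (15) is thus at least $\frac{d-1}2\log\rho+\Theta-o(1)$.

*Individual rates:* We have

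$$
H(C_1|W_1)-r_1\ge I(C_1;B|C_2)-H(W_1)-H([U_1])\ge\tfrac{d_1}2\log\rho-O(1),
$$

and likewise for user 2. This proves the first assertion. The two individual bounds add up to $\frac d2\log\rho-O(1)$, which exceeds the sum-rate bound for large $\rho$. The sum rate is therefore attained. **QED**

## REFERENCES

[1] A. J. Pierrot and M. R. Bloch, "Strongly secure communications over the two-way wiretap channel," *IEEE Trans. Inf. Forensics Security*, 2011; arXiv:1010.0177.

[2] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, 2008.

[3] A. El Gamal, O. O. Koyluoglu, M. Youssef, and H. El Gamal, "The two-way wiretap channel: Achievable regions and experimental results," arXiv:1006.0778.

[4] Y. Chen and M. Hayashi, "Adaptive coding for two-way wiretap channel under strong secrecy," arXiv:2406.16662.

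[5] Y. Chen and M. Hayashi, "Two-way wiretap channel under mixed secrecy constraint," arXiv:2607.20172; M. Hayashi and Y. Chen, "Adaptive coding for two-way wiretap channels with one-sided strong secrecy," arXiv:2609.13832.

[6] X. He and A. Yener, "The role of feedback in two-way secure communications," *IEEE Trans. Inf. Theory*, 2013; arXiv:0911.4432.

[7] L. Li, Z. Chen, A. P. Petropulu, and J. Fang, "Linear precoder design for a MIMO Gaussian wiretap channel with full-duplex source and destination nodes," arXiv:1611.05015.

[8] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, 1984.

[9] T. S. Han, "A general coding scheme for the two-way channel," *IEEE Trans. Inf. Theory*, 1984.

[10] J.-J. Weng, F. Alajaji, and T. Linder, "Two-way source-channel coding," arXiv:2006.14913.

[11] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, 1989.

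[12] A. A. Gohari and V. Anantharam, "Information-theoretic key agreement of multiple terminals, Parts I and II," *IEEE Trans. Inf. Theory*, 2010.

[13] A. Gohari and G. Kramer, "Dependence balance and capacity bounds for multiterminal communication and wiretap channels," arXiv:2009.14814.

[14] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[16] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, 2006.

[17] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, 2004.

[18] E. A. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," *Geom. Funct. Anal.*, 2009; arXiv:0710.0870.

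[19] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016; arXiv:1504.04419.
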